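\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\setlist[enumerate]{label={\normalfont(\alph*)},itemsep=1pt}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathbf{Cat}}
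\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\FinVect}{\mathbf{FinVect}}
\newcommand{\TwoVect}{\mathbf{2Vect}}
\newcommand{\TVBG}{\mathbf{2VecBunGrpd}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{A Parallel Section Functor in All Dimensions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Schweigert and Woike showed that the parallel sections of 2-vector bundles over finite groupoids define a symmetric monoidal 2-functor on a bicategory of spans. For every $n$ we construct the corresponding functor $\Par:\Fam_n(\C)\to\C$ on the $(\infty,n)$-category of iterated spans of $\pi$-finite spaces with local systems in $\C$, as proposed by Freed, Hopkins, Lurie and Teleman. It exists precisely when $\C$ is higher semiadditive, and it is then unique. The proof establishes a universal property of $\Fam_n(\C)$. A variant requires neither finiteness of the spaces nor ambidexterity in the target, and it extends to $n=\infty$.
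\end{abstract}

\tableofcontents

\section{Introduction and summary}

The invariants of a representation of a finite group $G$ form the limit of a local system of vector spaces on $BG$. Over $\mathbb{C}$ this limit is also a colimit. As a result, invariants can be both pulled back and pushed forward, and a span of finite groupoids induces a linear map between spaces of parallel sections.

Schweigert and Woike \cite{SW} proved the analogous statement one categorical level higher. They construct a symmetric monoidal 2-functor
\begin{equation}\label{eq:SW}
\Par:\TVBG\longrightarrow\TwoVect
\end{equation}
on a bicategory of 2-vector bundles over essentially finite groupoids, spans, and spans of spans. They use it in \cite{SW2} to orbifold topological field theories extended to codimension two.

Fully extended theories need such a functor in every dimension. For an $(\infty,n)$-category $\C$, let $\Fam_n(\C)$ be the $(\infty,n)$-category of iterated spans of $\pi$-finite spaces with local systems in $\C$. It was sketched by Lurie \cite{LurTFT} and constructed by Haugseng \cite{Hau}. Freed, Hopkins, Lurie and Teleman \cite{FHLT} proposed that for suitable $\C$ there is a symmetric monoidal ``finite path integral''
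\begin{equation}\label{eq:FHLT}
\Par:\Fam_n(\C)\longrightarrow\C ,
\end{equation}
which they call $\mathrm{Sum}_n$. We construct \eqref{eq:FHLT} and determine exactly which $\C$ are suitable.

We allow any class $\K$ of spaces that contains the point and is closed under pullbacks and total spaces. A \emph{parallel section functor} is a functor \eqref{eq:FHLT} that is the identity on local systems over the point and preserves $\K$-indexed colimits, both of objects and in all iterated hom categories. Call $\C$ \emph{cocomplete} if it has all these colimits and composition preserves them. Call it \emph{semiadditive} if, in addition, its top-level hom categories are $\K$-semiadditive in the sense of Hopkins and Lurie \cite{HL}. Our main result (Theorem~\ref{thm:main}) is summarized in the table
\begin{center}
\begin{tabular}{l|l|l}
domain & spaces in $\K$ & $\Par$ exists if and only if\\ \hline
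$\Fam_n(\C)$, $n<\infty$ & truncated, e.g.\ $\pi$-finite & $\C$ is semiadditive\\
$\Fam_n^+(\C)$, $n<\infty$ & arbitrary & $\C$ is cocomplete\\
$\Fam_\infty(\C)$ & arbitrary & $\C$ is cocomplete
\end{tabular}
\end{center}
where $\Fam^+_n(\C)\subset\Fam_n(\C)$ has maps instead of spans as its $n$-morphisms. In each case $\Par$ is unique. It is symmetric monoidal precisely when the tensor product of $\C$ preserves the same colimits in each variable. Behind this is a universal property (Theorem~\ref{thm:universal}): the domain is the free semiadditive, respectively cocomplete, higher category on $\C$.

For $n=1$ and $m$-finite spaces the universal property is due to Harpaz \cite{Har}. Cnossen, Lenz and Linskens \cite{CLL} extended its case $\C=\star$ to other classes of truncated spaces, and their theorem starts our induction. For $n=2$, the functor \eqref{eq:SW} was preceded by Morton's functor for spans with cocycles \cite{Mor}. For finite $n$ and $m$-finite spaces, a notion of semiadditive $(\infty,n)$-category and the universal property of $\Fam_n(\C)$ have been announced by Scheimbauer and Walde, as reported in \cite{Mas}. The statement in that case is theirs; we know of no written proof. Besides a proof, we provide the necessity of the hypothesis, the extension to general $\K$, and the last two rows of the table. The closest earlier result to those rows is Stefanich's universal property of iterated correspondences \cite{Ste}, which is phrased through Beck--Chevalley conditions and involves no local systems. Functors \emph{into} spans for $n=\infty$ are described in \cite{GHS}.

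The proof avoids checking coherence by hand. In Section~\ref{sec:2} we show that $\K$-colimits are absolute below the top level, which produces free semiadditive and free cocomplete higher categories by induction on $n$. In Section~\ref{sec:3} we study pullback and pushforward of iterated spans and deduce that $\Fam_n(\C)$ is cocomplete. Since this is a property rather than a structure, the free object maps to $\Fam_n(\C)$. Section~\ref{sec:4} shows that this map is an equivalence and derives the main theorem. As applications we obtain fully extended finite gauge theories without the cobordism hypothesis (Corollary~\ref{cor:tft}), settle the case of $\TwoVect$ in all characteristics (Proposition~\ref{prop:2vect}), and recover \eqref{eq:SW} (Proposition~\ref{prop:compare}).

\subsection*{Conventions}
From now on \emph{category} means $(\infty,1)$-category and \emph{$n$-category} means $(\infty,n)$-category. For finite $n$, the category $\Cat_n$ is modelled by complete $n$-fold Segal spaces, or equivalently by categories enriched in $\Cat_{n-1}$ \cite{HauRect}. We write $\iota_n\C$ for the underlying $n$-category of $\C$, and $\Cat_\infty$ for the limit of the $\Cat_n$ along the functors $\iota_n$. Large categories are handled by enlarging the universe.

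Throughout, $\K\subset\Spc$ is an essentially small full subcategory which contains the point $\star$, is closed under pullbacks, and contains the total space of every family of spaces in $\K$ indexed by a space in $\K$. We call $\K$ \emph{truncated} if each of its members is truncated. Truncated examples are the $m$-finite spaces, the $\pi$-finite spaces, and the $\pi$-finite spaces whose homotopy groups have order prime to a given prime. The spaces of size less than an uncountable regular cardinal form a non-truncated example.

\section{Higher local systems and their parallel sections}\label{sec:2}

\subsection{A brief reminder on semiadditive and enriched categories}

The three propositions in this subsection are quoted from the literature.

\begin{proposition}[{\cite[\S5.3.6]{HTT}, \cite[\S4.8.1, Lemma 4.8.4.2]{HA}}]\label{prop:lurie}
Categories with $\K$-colimits form a presentably symmetric monoidal category $\Cat_\K$. Its multimorphisms are the functors preserving $\K$-colimits in each variable, and its internal hom is the category $\Fun_\K$ of functors preserving $\K$-colimits. The forgetful functor to $\Cat_1$ has a symmetric monoidal left adjoint, which sends $\C$ to the closure of the representables in $\Fun(\C^\op,\Spc)$ under $\K$-colimits.
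\end{proposition}

Let $\K$ be truncated. A category with $\K$-limits and $\K$-colimits is \emph{semiadditive} if the norm map $\colim_X\to\lim_X$ of \cite{HL} is an equivalence for every $X\in\K$. Equivalently, $\K$-limits commute with $\K$-colimits \cite{CLL}. The notion is self-dual. Let $\Span(\K)$ be the category of spans in $\K$, and for $\D\in\Cat_\K$ put $R\D:=\Fun_\K(\Span(\K),\D)$.

\begin{proposition}[{\cite[Theorems A and B]{CLL}; \cite{Har} for $m$-finite spaces}]\label{prop:CLL}
Let $\K$ be truncated and $\D\in\Cat_\K$. Then $\Span(\K)$ and $R\D$ are semiadditive. Evaluation at the point, $R\D\to\D$, is an equivalence if $\D$ is semiadditive. For arbitrary $\D$ it induces an equivalence $\Fun_\K(\E,R\D)\simeq\Fun_\K(\E,\D)$ for every semiadditive $\E$.
\end{proposition}

This is the result of \cite{CLL} for the topos of spaces and the maps with fibers in $\K$, applied to $\D^\op$.

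\begin{lemma}\label{lem:local}
For truncated $\K$, the semiadditive categories form an accessible symmetric monoidal localization of $\Cat_\K$. In particular, they are closed under retracts in $\Cat_\K$.
\end{lemma}

\begin{proof}
A category $\D$ is semiadditive if and only if $R\D\to\D$ is an equivalence. This says that $\D$ is local for the maps $\A\to\Span(\K)\otimes\A$, with $\A$ running through a set of generators of $\Cat_\K$. The local objects are closed under $\Fun_\K(\A,-)$, because this functor commutes with $R$. Hence the localization is symmetric monoidal \cite[Proposition 2.2.1.9]{HA}.
\end{proof}

\begin{proposition}[\cite{GH,Hin,Hei}]\label{prop:enriched}
Let $\V$ be a presentably symmetric monoidal category.
\begin{enumerate}
\item Small $\V$-enriched categories form a presentably symmetric monoidal category $\Cat(\V)$, whose tensor product is formed by tensoring hom objects. A symmetric monoidal left adjoint $\V\to\V'$ induces one $\Cat(\V)\to\Cat(\V')$. Both it and its right adjoint act on hom objects by the given adjoints.
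\item Every presentable $\V$-module $\M$ is a $\V$-category. For $\A\in\Cat(\V)$ there are a presentable $\V$-module $\PP(\A)$ and a fully faithful $\V$-functor $y:\A\to\PP(\A)$ such that restriction along $y$ identifies colimit-preserving $\V$-linear functors $\PP(\A)\to\M$ with $\V$-functors $\A\to\M$. The objects $y(a)$ generate $\PP(\A)$ under colimits and tensors, and $\Hom(y(a),-)$ preserves both.
\end{enumerate}
\end{proposition}

\subsection{Cocomplete and semiadditive $n$-categories}

\begin{definition}[Parallel sections]
Let $\C$ be an $n$-category with $1\le n<\infty$, and let $X\in\K$. A \emph{local system} on $X$ is a functor $F:X\to\C$. A cocone $i_x:F(x)\to c$ is a \emph{$\K$-colimit} if
\[
\C(c,d)\longrightarrow\lim_{x\in X}\C(F(x),d)
\]
is an equivalence of $(n-1)$-categories for every $d$. Limits are defined dually, and $\lim F$ is the object of \emph{parallel sections} of $F$. The same definitions apply in any enriched category.
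\end{definition}

\begin{definition}[Cocomplete and semiadditive $n$-categories]\label{def:cocomplete}
We proceed by induction on $n\geq1$.
\begin{enumerate}
\item A functor of $n$-categories is \emph{cocontinuous} if it preserves $\K$-colimits and, for $n\ge2$, induces cocontinuous functors on all homs.
\item For $n\ge2$, an $n$-category is \emph{locally cocomplete} if its homs are cocomplete and pre- and postcomposition with every 1-morphism are cocontinuous. An $n$-category is \emph{cocomplete} if it has all $\K$-colimits and, for $n\ge2$, is locally cocomplete.
\item For truncated $\K$ and $n\ge2$, an $n$-category is \emph{semiadditive} if it is cocomplete and its homs are semiadditive.
\item An $\infty$-category is cocomplete, and a functor of $\infty$-categories is cocontinuous, if this holds after applying $\iota_n$ for every $n\geq1$.
\end{enumerate}
Let $\V^+_n$ and $\V_n^\oplus$ be the suboperads of the cartesian monoidal category $\Cat_n$ whose objects are the cocomplete, respectively semiadditive, $n$-categories, and whose multimorphisms are the \emph{separately cocontinuous} functors, i.e.\ those that are cocontinuous in each variable.
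\end{definition}

The letter $\e$ stands for $+$ or $\oplus$. Whenever $\V_n^\oplus$ appears, $n$ is finite and $\K$ is truncated.

\begin{remark}\label{rem:cores}
Since $\iota_{n-1}$ preserves limits, a $\K$-colimit in an $(n+1)$-category $\C$ is also one in $\iota_n\C$. By induction, $\iota_n$ preserves cocompleteness, as well as cocontinuity of functors between cocomplete $(n+1)$-categories.
\end{remark}

\subsection{Parallel sections as absolute colimits}

Finite direct sums are characterized by matrix equations. The same is true of $\K$-colimits in a locally cocomplete 2-category. The argument is modelled on the proof in \cite{HL} that limits and colimits of presentable categories over a space agree. For $\Cat_\K$ that agreement is due to Harpaz \cite{Har} and Ben-Moshe \cite{BM}. The principle behind it goes back to Street \cite{Str}.

Let $\B$ be a locally cocomplete 2-category and $(c_x)_{x\in X}$ a local system in $\B$ on $X\in\K$. For a cocone $f\in\lim_x\B(c_x,e)$ and a cone $q\in\lim_x\B(d,c_x)$ put
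\[
f*q:=\colim_{x\in X}f_x\,q_x\in\B(d,e).
\]
Let $\delta\in\lim_{(x,y)\in X\times X}\B(c_y,c_x)$ be the left Kan extension $\Delta_!(\id)$ of the section $x\mapsto\id_{c_x}$ along the diagonal $\Delta:X\to X\times X$. Thus $\delta_{xy}$ is the colimit of the parallel transports over the space of paths from $y$ to $x$, which lies in $\K$. Composition preserves these colimits, so $(f_x\delta_{xy})_{x,y}\simeq\Delta_!f$. The colimit over $x$ is the left Kan extension along the second projection, whose composite with $\Delta$ is the identity. This and the symmetric argument give natural equivalences
\begin{equation}\label{eq:delta}
f*\delta\simeq f,\qquad \delta*q\simeq q .
\end{equation}
A cocone $i_x:c_x\to c$ and a cone $p_x:c\to c_x$ form a \emph{sum datum} if there exist equivalences
\[
(p_xi_y)_{x,y}\simeq\delta\qquad\text{and}\qquad i*p\simeq\id_c .
\]
This notion is invariant under reversal of 1-morphisms. It is preserved by every 2-functor that is cocontinuous on homs.

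\begin{lemma}\label{lem:sum}
A cocone in $\B$ is a $\K$-colimit if and only if it is part of a sum datum. The same holds for cones and $\K$-limits.
\end{lemma}

\begin{proof}
Let $i$ be a colimit. Then $p\mapsto pi$ is an equivalence $\lim_x\B(c,c_x)\to\lim_{x,y}\B(c_y,c_x)$, so there is a cone $p$ with $pi\simeq\delta$. By \eqref{eq:delta} we have $(i*p)i\simeq i*\delta\simeq i$ as cocones, whence $i*p\simeq\id_c$.

Conversely, let $(i,p)$ be a sum datum. The functors $g\mapsto gi$ and $f\mapsto f*p$ between $\B(c,e)$ and $\lim_x\B(c_x,e)$ are mutually inverse, because $(gi)*p\simeq g(i*p)\simeq g$ and $(f*p)i\simeq f*\delta\simeq f$ naturally in $g$ and $f$. The statement on cones is dual.
\end{proof}

Call a presentably symmetric monoidal category $\V$ a \emph{$\K$-base} if it has a limit-preserving lax symmetric monoidal functor $U:\V\to\Cat_\K$ for which the canonical map $\Map_\V(1,-)\to\iota_0U$ is an equivalence.

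\begin{proposition}[Absoluteness]\label{prop:absolute}
Let $\V$ be a $\K$-base. In a $\V$-category, a local system on $X\in\K$ has a limit if and only if it has a colimit, and the two agree. Every $\V$-functor preserves them.
\end{proposition}

\begin{proof}
Applying $U$ to the homs of a $\V$-category $\A$ gives a locally cocomplete 2-category $U_*\A$ with the same underlying category. A $\V$-functor induces a 2-functor that is cocontinuous on homs. So it suffices to show that the $\K$-colimits in $\A$ are exactly the cocones of sum data in $U_*\A$; the dual statement then follows as well.

A colimit in $\A$ is a colimit in $U_*\A$ because $U$ preserves limits, so it is part of a sum datum. Conversely, the $\V$-functor $\A(-,d):\A^\op\to\V$ takes the cocone of a sum datum to the cone of a sum datum in $U_*\V$. This is a limit cone in $U_*\V$ by Lemma~\ref{lem:sum}, and hence in $\V$.
\end{proof}

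Call a $\V$-functor $j:\A\to\B$ \emph{dense} if it is fully faithful and its image generates $\B$ under those $\K$-colimits that exist in $\B$.

\begin{proposition}[Completion]\label{prop:completion}
Let $\V$ be a $\K$-base. The full subcategory $\Cat(\V)^\K\subset\Cat(\V)$ of $\V$-categories with $\K$-colimits is an accessible symmetric monoidal localization. A dense functor $\A\to\B$ with $\B\in\Cat(\V)^\K$ exhibits $\B$ as the reflection of $\A$.
\end{proposition}

\begin{proof}
Let $j:\A\to\B$ be any dense functor, and let $j_!:\PP(\A)\to\PP(\B)$ be its $\V$-linear extension. The map $\Hom(\phi,\psi)\to\Hom(j_!\phi,j_!\psi)$ is an equivalence if $\phi$ and $\psi$ are representable. By Proposition~\ref{prop:enriched}(b) this extends first to all $\psi$ and then to all $\phi$. So $j_!$ is fully faithful, and its image is closed under colimits and tensors. Since $y$ preserves $\K$-colimits, the image contains all representables. Hence $j_!$ is an equivalence, and
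\[
\Map(\B,\PP(\D))\simeq\Map(\A,\PP(\D))\qquad\text{for all }\D\in\Cat(\V).
\]
If $\D$ has $\K$-colimits, it is closed under them in $\PP(\D)$. A $\V$-functor $\B\to\PP(\D)$ preserves $\K$-colimits, so it lands in $\D$ as soon as its restriction to $\A$ does. Therefore $\Map(\B,\D)\simeq\Map(\A,\D)$.

For any $\A$, the closure $\widehat\A$ of the representables in $\PP(\A)$ under $\K$-colimits is small, and $\A\to\widehat\A$ is dense. This gives the reflection and the last assertion.

Let $\A_X$ be the free $\V$-category on $X\in\K$. If $\D$ is local for $\A_X\to\widehat\A_X$, then every local system $X\to\D$ extends to $\widehat\A_X$, and so has a colimit by absoluteness. Thus $\Cat(\V)^\K$ consists of the local objects for a set of maps.

Finally, if $j$ is dense then so is $j\otimes\id_\E$ for every $\E$, because the $\V$-functors $(-,e):\B\to\B\otimes\E$ preserve $\K$-colimits. Hence the localization is symmetric monoidal.
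\end{proof}

\begin{proposition}\label{prop:free}
For $1\le n<\infty$ the operad $\V^\e_n$ is a presentably symmetric monoidal category and a $\K$-base. The inclusion $\V_n^\e\to\Cat_n$ has a symmetric monoidal left adjoint $L_n$. For $n\ge2$ we have $\V_n^\e\simeq\Cat(\V^\e_{n-1})^\K$, and $L_n$ is given by applying $L_{n-1}$ to the homs and then reflecting.
\end{proposition}

\begin{proof}
For $n=1$ use Proposition~\ref{prop:lurie} and Lemma~\ref{lem:local}. Let $n\ge2$ and $\V=\V^\e_{n-1}$.

Enriched categories and multimorphisms between them are given by maps of operads into the enriching category \cite{GH}. Since $\V$ is a suboperad of $\Cat_{n-1}$ with the same nullary operations, $\Cat(\V)$ is a suboperad of $\Cat_n$. Its objects are the locally cocomplete $n$-categories with homs in $\V$. Its multimorphisms are the functors $F:\prod_j\C_j\to\D$ for which all the functors
\[
\textstyle\prod_j\C_j(a_j,b_j)\longrightarrow\D(Fa,Fb)
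\]
are separately cocontinuous. Such a functor is obtained by applying $F$ in one variable at a time and composing in $\D$. So the condition says that $F$ is cocontinuous on homs in each variable.

The inclusion $\V\to\Cat_{n-1}$ is conservative and preserves limits, so the $\V$-enriched and the $n$-categorical notions of $\K$-colimit coincide. By Proposition~\ref{prop:absolute}, cocontinuity on homs therefore implies cocontinuity. This identifies the operads $\V^\e_n$ and $\Cat(\V)^\K$. Propositions~\ref{prop:enriched}(a) and~\ref{prop:completion} now give presentability and the description of $L_n$. By Remark~\ref{rem:cores}, $U=\iota_1$ makes $\V_n^\e$ a $\K$-base.
\end{proof}

\section{Pullback and pushforward of iterated spans}\label{sec:3}

In this section $\K$ need not be truncated.

\subsection{The $n$-category $\Fam_n(\C)$}

Let $\Sigma^k$ be the poset of pairs $(i,j)$ with $0\le i\le j\le k$, with an arrow $(i,j)\to(i',j')$ if $i\le i'\le j'\le j$. For $I=(k_1,\dots,k_n)$ put $\Sigma^I=\prod_r\Sigma^{k_r}$. A complete $n$-fold Segal space $\C$ gives a diagram
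\[
\C^I:\Sigma^I\to\Spc,\qquad ((i_r,j_r))_r\longmapsto\C_{j_1-i_1,\dots,j_n-i_n},
\]
whose arrows restrict to subintervals.

\begin{definition}[{Iterated spans with local systems \cite[\S6]{Hau}}]\label{def:fam}
Let $\Fam_n(\C)_I$ be the space of diagrams $Z:\Sigma^I\to\K$ with a natural transformation $Z\to\C^I$, subject to two conditions:
\begin{enumerate}
\item In each variable, $Z(i,j)\to Z(i,l)\times_{Z(l,l)}Z(l,j)$ is an equivalence for $i\le l\le j$.
\item If $\sigma_r$ has the form $(i,i)$, then $Z(\sigma_1,\dots,\sigma_r,-)$ inverts all arrows.
\end{enumerate}
Simplicial operators act by restricting $Z$ and composing with the structure maps of $\C$. For $n\geq1$, the subobject $\Fam_n^+(\C)$ is cut out by a third condition:
\begin{enumerate}[resume]
\item In the last variable, the maps $Z(i,j)\to Z(i,i)$ are equivalences.
\end{enumerate}
\end{definition}

For $\K=\Spc$ this is Haugseng's $\Span_n(\Spc;\C)$; condition (b) spells out his passage from $n$-uple to $n$-fold Segal spaces. It is a complete $n$-fold Segal space \cite[\S9]{Hau}. So are $\Fam_n(\C)$ and $\Fam_n^+(\C)$, because $\K$ and the class of equivalences are stable under pullback. We have $\Fam_1(\star)=\Span(\K)$. We set $\Fam_n^\oplus:=\Fam_n$.

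Taking $k_{n+1}=0$ shows that
\begin{equation}\label{eq:core}
\iota_n\Fam^\e_{n+1}(\C)=\Fam_n(\iota_n\C).
\end{equation}
For $\C\in\Cat_\infty$ we therefore define $\Fam_\infty(\C)=\Fam^+_\infty(\C)$ by $\iota_n\Fam_\infty(\C):=\Fam_n(\iota_n\C)$.

\begin{remark}\label{rem:unpack}
We unpack the definition for finite $n\geq1$.
\begin{enumerate}
\item Objects are local systems $A=(X,F)$ with $X\in\K$. Given a second object $B=(Y,G)$, let
\[
\C_{A,B}:=X\times_{\iota_0\C}\C_{1,\bullet,\dots,\bullet}\times_{\iota_0\C}Y .
\]
This is the $(n-1)$-category over $X\times Y$ with fibers $\C(Fx,Gy)$. A cell with $k_1=1$ from $A$ to $B$ is determined by $W=Z((0,1),-)$ and its map to $\C_{A,B}$. Hence
\begin{equation}\label{eq:hom}
\Fam_n^\e(\C)(A,B)=\Fam^\e_{n-1}(\C_{A,B}).
\end{equation}
For $n=1$ and $\e=+$, the right side is to be read as the space of those $W\to\C_{A,B}$ for which $W\to X$ is an equivalence.
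\item Taking $k_1=2$ gives the composition. Cells $W$ over $\C_{A,B}$ and $W'$ over $\C_{B,B'}$ compose to $W\times_YW'$, which maps to $\C_{A,B'}$ through the composition $\C_{A,B}\times_Y\C_{B,B'}\to\C_{A,B'}$ of $\C$. This is natural in all the data.
\item The cells with $Z=\star$ define a functor $\eta:\C\to\Fam_n^+(\C)$. On homs it induces the functor $\eta$ of $\C(c,c')$.
\item A chain $Y_0\to\dots\to Y_k\to\iota_0\C$ gives the cell $Z(i,j)=Y_i$, decorated with identities. This defines a functor $\kappa:\K_{/\iota_0\C}\to\iota_1\Fam_n^+(\C)$, which is an equivalence on spaces of objects. Reversing the spans gives a contravariant functor $\kappa^\dagger$ to $\iota_1\Fam_n(\C)$.
\end{enumerate}
\end{remark}

\subsection{Pullback, pushforward and colimits}

A functor $\varphi:\C\to\D$ induces a \emph{pushforward}
\[
\varphi_!:\Fam^\e_n(\C)\longrightarrow\Fam^\e_n(\D)
\]
by composing decorations with $\varphi$. A functor $\C\to Y$ to a space $Y\in\K$ and a map $p:Y'\to Y$ in $\K$ induce a \emph{pullback}
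\[
p^*:\Fam^\e_n(\C)\longrightarrow\Fam^\e_n(\C\times_YY'),\qquad Z\longmapsto Z\times_YY' .
\]
This is well defined because base change preserves the conditions of Definition~\ref{def:fam}.

The category $\K_{/\iota_0\C}$ has $\K$-colimits, given by total spaces.

\begin{lemma}\label{lem:colimits}
The functor $\kappa$ takes $\K$-colimits to $\K$-colimits in $\Fam_n^\e(\C)$. In particular, $(X,F)$ is the colimit of $\eta F$. If $n\ge2$ or $\e=\oplus$, then $\kappa^\dagger$ takes $\K$-colimits to $\K$-limits.
\end{lemma}

\begin{proof}
Let $A_x=(Y_x,F_x)$ be a family indexed by $X\in\K$, with total space $A=(Y,F)$, and let $B$ be any object. Then $\C_{A,B}$ lies over $X$, with fibers $\C_{A_x,B}$. By Remark~\ref{rem:unpack}(b), the functor
\[
\Fam^\e_{n-1}(\C_{A,B})\longrightarrow\lim_{x\in X}\Fam^\e_{n-1}(\C_{A_x,B})
\]
given by precomposition with the cocone sends a cell $W$ to the family of its fibers $W_x=W\times_YY_x$. Since $\Spc_{/X}\simeq\Fun(X,\Spc)$, a diagram of spaces over $\C^I_{A,B}$ is the same as a family of diagrams over the $\C^I_{A_x,B}$. The diagram $W$ takes values in $\K$ if and only if all $W_x$ do, and the remaining conditions on $W$ can also be checked on fibers. So the functor is an equivalence in each multisimplicial degree. The proof for $\kappa^\dagger$ is the mirror image.
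\end{proof}

\begin{proposition}\label{prop:famcocomplete}
For $1\le n<\infty$ the $n$-category $\Fam_n^\e(\C)$ is cocomplete. All pushforwards and pullbacks, and the inclusion $\Fam^+_n(\C)\to\Fam_n(\C)$, are cocontinuous. The $\infty$-category $\Fam_\infty(\C)$ is cocomplete as well.
\end{proposition}

\begin{proof}
Every local system in $\Fam^\e_n(\C)$ lifts along $\kappa$, so $\K$-colimits exist by Lemma~\ref{lem:colimits}. The three kinds of functors commute with $\kappa$. On the slices of $\K$ they act by postcomposition, by base change, and by the identity, and each of these preserves total spaces. So all three preserve $\K$-colimits. This settles $n=1$.

For $n\ge2$ we use induction and \eqref{eq:hom}. On homs, the three kinds of functors induce functors of the same kind. For $p^*$ this follows from
\[
(\C\times_YY')_{p^*A,\,p^*B}\simeq\C_{A,B}\times_YY'.
\]
Hence they are cocontinuous. By Remark~\ref{rem:unpack}(b), postcomposition with a 1-morphism $W'\to\C_{B,B'}$, where $B=(Y,G)$, is the pullback along $W'\to Y$ followed by the pushforward along $\C_{A,B}\times_YW'\to\C_{A,B'}$. It is therefore cocontinuous, and so is precomposition by symmetry. Thus $\Fam_n^\e(\C)$ is locally cocomplete.

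The case $n=\infty$ follows from \eqref{eq:core} and Remark~\ref{rem:cores}.
\end{proof}

\begin{corollary}\label{cor:external}
The external product $\Fam^\e_n(\C)\times\Fam^\e_n(\D)\to\Fam^\e_n(\C\times\D)$, $(Z,Z')\mapsto Z\times Z'$, is separately cocontinuous.
\end{corollary}

\begin{proof}
The product with a fixed object $(Y,G)$ is the pullback along $Y\to\star$ followed by $(\id\times G)_!$.
\end{proof}

\section{The parallel section functor on $\Fam_n(\C)$}\label{sec:4}

\subsection{The universal property of $\Fam_n(\C)$}

\begin{theorem}[Universal property]\label{thm:universal}
Let either $\e=+$ and $1\le n\le\infty$, or $\e=\oplus$, $1\le n<\infty$ and $\K$ truncated. Then $\Fam^\e_n(\C)\in\V^\e_n$ for every $n$-category $\C$. For all $\C_1,\dots,\C_k\in\Cat_n$ and $\D\in\V^\e_n$, restriction along $\eta$ is an equivalence from the space of separately cocontinuous functors $\prod_j\Fam_n^\e(\C_j)\to\D$ to the space of all functors $\prod_j\C_j\to\D$.
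\end{theorem}

\begin{proof}
For finite $n$ the functor $L_n$ of Proposition~\ref{prop:free} is symmetric monoidal. So it suffices to show that $\Fam^\e_n(\C)\in\V_n^\e$ and that $\eta$ induces an equivalence $L_n\C\to\Fam^\e_n(\C)$.

\begin{enumerate}[label=(\arabic*),wide,itemsep=4pt]
\item \emph{The case $n=1$, $\e=+$.} Here $\eta$ is fully faithful. The space of morphisms from $\eta c$ to $\kappa(Y,G)$ is $Y\times_{\iota_0\C}\iota_0(\C_{c/})$, naturally in $(Y,G)$. Hence $\Map(\eta c,-)$ preserves $\K$-colimits. Every object is a $\K$-colimit of objects $\eta c$ by Lemma~\ref{lem:colimits}. It follows that the restricted Yoneda functor $\Fam_1^+(\C)\to\Fun(\C^\op,\Spc)$ is cocontinuous and fully faithful, with image the closure of the representables under $\K$-colimits. This closure is $L_1\C$.

\item \emph{The case $n=1$, $\e=\oplus$.} For $m$-finite spaces this is Harpaz's theorem on decorated spans. We derive it from Proposition~\ref{prop:CLL} for our model and our classes $\K$.

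Put $\B=\Fam_1(\C)$. By Corollary~\ref{cor:external}, the external product $\Span(\K)\times\B\to\B$, written $(X,b)\mapsto X\cdot b$, gives a cocontinuous section of $R\B\to\B$. So $\B$ is semiadditive by Lemma~\ref{lem:local}, and we obtain $f:L_1\C\to\B$.

For $\E\in\Cat_\K$ let $\PP_\K(\E)$ be the category of presheaves of spaces that take $\K$-colimits to limits. Put $\M=\PP_\K(\Span(\K))$. By Proposition~\ref{prop:CLL} for $\D=\Spc^\op$, the presentable category $\M$ is semiadditive, and for semiadditive $\E$ we may regard $\PP_\K(\E)$ as the category of functors $\E^\op\to\M$ that take $\K$-colimits to limits. In particular $\PP_\K(L_1\C)\simeq\Fun(\C^\op,\M)$, and restriction along $f$ becomes
\[
\rho:\PP_\K(\B)\longrightarrow\Fun(\C^\op,\M),\qquad \rho(\psi)(c)(X)=\psi(X\cdot\eta c).
\]
This functor is conservative, since the objects $\eta c$ generate $\B$ under $\K$-colimits. It preserves colimits, since $\K$-limits in $\M$ commute with all colimits. To see that $\rho$ is an equivalence, it is thus enough to show that the unit of the adjunction with its left adjoint is invertible on a set of generators.

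As generators take the functors $\phi_c$ that corepresent evaluation at $(c,\star)$. The value $\phi_c(c')$ is the free object of $\M$ on the space $E=\C(c',c)$. The left adjoint of $\rho$ sends $\phi_c$ to the presheaf represented by $\eta c$. So we must show that
\[
N(X):=\B(X\cdot\eta c',\eta c)=\{Z\to X\times E,\ Z\in\K\}
\]
is freely generated in $\M$ by $\eta:E\to N(\star)$.

Let $h_E=\Map(-,E)$, a presheaf on $\K$. For $N'\in\M$ we have $N'\kappa\simeq\Map(-,N'(\star))$, so maps $h_E\to N'\kappa$ are the same as maps $E\to N'(\star)$. Hence it suffices to show that the map $\kappa_!h_E\to N$ from the left Kan extension along $\kappa:\K\to\Span(\K)$ is an equivalence. Now $(\kappa_!h_E)(X)$ is the classifying space of the category of diagrams
\[
X\longleftarrow Z\longrightarrow Y\longrightarrow E\qquad\text{with }Y,Z\in\K,
\]
whose morphisms are given by maps of $Y$. The map to $N(X)$ forgets $Y$. Its fiber over $Z\to X\times E$ is the category of factorizations of $Z\to E$ through a space $Y\in\K$. This category has the initial object $Y=Z$, so the map is an equivalence.

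Thus $\rho$ is an equivalence. Its left adjoint extends $f$ along the Yoneda embeddings, so $f$ is fully faithful. The image of $f$ contains all $\eta c$ and is closed under $\K$-colimits. Hence $f$ is an equivalence.

\item \emph{The case $2\le n<\infty$.} By Proposition~\ref{prop:famcocomplete}, equation~\eqref{eq:hom} and induction, $\Fam^\e_n(\C)\in\V^\e_n$. Let $\C'$ be the $\V^\e_{n-1}$-category obtained by applying $L_{n-1}$ to the homs of $\C$. Then $\eta$ induces a $\V^\e_{n-1}$-functor $\C'\to\Fam_n^\e(\C)$. On homs it is the cocontinuous extension
\[
L_{n-1}\C(c,c')\longrightarrow\Fam^\e_{n-1}(\C(c,c'))
\]
of $\eta$, which is an equivalence by induction. By Lemma~\ref{lem:colimits} the functor is therefore dense. Propositions~\ref{prop:completion} and~\ref{prop:free} give $L_n\C\simeq\Fam_n^\e(\C)$.

\item \emph{The case $n=\infty$.} For finite $m$ put $P_m=\prod_j\Fam_m^+(\iota_m\C_j)$ and $Q_m=\prod_j\Fam_m(\iota_m\C_j)$. By \eqref{eq:core} we have $P_m\subset Q_m=\iota_mP_{m+1}$. The two towers are thus interleaved, and
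\[
\Map\Big(\prod_j\Fam_\infty(\C_j),\D\Big)=\lim_m\Map(Q_m,\iota_m\D)\simeq\lim_m\Map(P_m,\iota_m\D).
\]
If a functor is separately cocontinuous on $Q_m$, it is so on $P_m$ by Proposition~\ref{prop:famcocomplete}. If it is so on $P_{m+1}$, it is so on $Q_m$ by Remark~\ref{rem:cores}. By the finite case, the separately cocontinuous functors therefore form the space $\lim_m\Map(\prod_j\iota_m\C_j,\iota_m\D)=\Map(\prod_j\C_j,\D)$.\qedhere
\end{enumerate}
\end{proof}

A commutative algebra in $\V_n^\e$ is a symmetric monoidal $n$-category that lies in $\V^\e_n$ and has a separately cocontinuous tensor product.

\begin{corollary}\label{cor:monoidal}
The functor $\Fam^\e_n$ lifts to a left adjoint of $\CAlg(\V_n^\e)\to\CAlg(\Cat_n)$, with unit $\eta$. The tensor product of $\Fam_n^\e(\C)$ is the external product followed by $\otimes_!$. This is the only separately cocontinuous symmetric monoidal structure for which $\eta$ is symmetric monoidal.
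\end{corollary}

\begin{proof}
Theorem~\ref{thm:universal} says that the inclusion of operads $\V_n^\e\to\Cat_n$ has a left adjoint relative to finite pointed sets, computed componentwise. This left adjoint preserves inert morphisms, so the adjunction passes to commutative algebras \cite[\S7.3.2]{HA}. The stated formula is separately cocontinuous by Corollary~\ref{cor:external} and extends $\eta\circ\otimes$, so it gives the tensor product. For any other structure as in the statement, the adjunction provides a cocontinuous symmetric monoidal comparison functor extending $\eta$. Its underlying functor is the identity by Theorem~\ref{thm:universal}.
\end{proof}

\subsection{The parallel section functor}

\begin{definition}[Parallel section functor]
A \emph{parallel section functor} on $\Fam_n^\e(\C)$ is a cocontinuous functor $\Par:\Fam_n^\e(\C)\to\C$ together with an equivalence $\Par\circ\eta\simeq\id_\C$. It is \emph{symmetric monoidal} if the functor and the equivalence are.
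\end{definition}

This definition assumes nothing about $\C$.

\begin{theorem}[Parallel section functor]\label{thm:main}
Let $\C$ be an $n$-category.
\begin{enumerate}
\item Let $1\le n<\infty$ and let $\K$ be truncated. A parallel section functor $\Fam_n(\C)\to\C$ exists if and only if $\C$ is semiadditive.
\item Let $1\le n\le\infty$ and let $\K$ be arbitrary. A parallel section functor $\Fam^+_n(\C)\to\C$ exists if and only if $\C$ is cocomplete.
\item In either case, let $\C$ be symmetric monoidal. A symmetric monoidal parallel section functor exists if and only if, in addition, the tensor product of $\C$ is separately cocontinuous.
\end{enumerate}
Whenever such a functor exists, the space of all of them is contractible.
\end{theorem}

\begin{proof}
If $\C\in\V_n^\e$, the space of parallel section functors is the fiber over $\id_\C$ of the equivalence in Theorem~\ref{thm:universal}, so it is contractible. The symmetric monoidal version follows in the same way from Corollary~\ref{cor:monoidal}.

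For necessity we prove the following for finite $n$; the case $n=\infty$ follows by applying all $\iota_m$. \emph{Let $r:\D\to\C$ be cocontinuous with $\D\in\V^\e_n$, and let $s:\C\to\D$ be any functor with $rs\simeq\id$. Then $\C\in\V^\e_n$, and a functor $w$ out of $\C$ is cocontinuous whenever $wr$ is.}

A local system $F$ in $\C$ has the colimit $r(\colim sF)$. So $\C$ has $\K$-colimits, each of them is the image of one in $\D$, and $w$ preserves them.

For $n\ge2$, the functors $\C(c,c')\to\D(sc,sc')\to\C(c,c')$ satisfy the same hypotheses in dimension $n-1$. By induction the homs of $\C$ lie in $\V^\e_{n-1}$ and $w$ is cocontinuous on homs. If $w'$ denotes composition with a 1-morphism $u$ of $\C$, then $w'r$ is composition with $s(u)$ followed by $r$. This is cocontinuous, so $w'$ is cocontinuous by induction. Hence $\C$ is locally cocomplete.

It remains to show that $\C$ is semiadditive if $n=1$ and $\e=\oplus$. By Proposition~\ref{prop:CLL}, $r$ lifts to $\tilde r:\D\to R\C$, and $\tilde rs$ is a section of the evaluation $R\C\to\C$. The evaluation is cocontinuous, and it is conservative because every object of $\Span(\K)$ is a $\K$-colimit of points. So the section is cocontinuous as well. Thus $\C$ is a retract of $R\C$ in $\Cat_\K$, and it is semiadditive by Lemma~\ref{lem:local}.

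Taking $r=\Par$ and $s=\eta$ proves necessity in (a) and (b). For (c), take $w=c\otimes-$. Then $w\circ\Par\simeq\Par\circ(\eta c\otimes-)$ is cocontinuous, and hence so is $w$.
\end{proof}

The next result justifies the name and computes $\Par$ recursively on all cells. For an object $A=(X,F)$ and $x\in X$, let $i_x:F(x)\to\Par A$ and $p_x:\Par A\to F(x)$ be the images of $\kappa(x)$ and $\kappa^\dagger(x)$.

\begin{proposition}\label{prop:formula}
Let $2\le n<\infty$ and $\C\in\V^\e_n$. Then $i$ is a colimit cocone and $p$ is a limit cone, so that $\Par(X,F)\simeq\lim F$. On the hom from $A$ to $B$, the functor $\Par$ is the composite
\[
\Fam^\e_{n-1}(\C_{A,B})\xrightarrow{\ \mu_!\ }\Fam^\e_{n-1}\big(\C(\Par A,\Par B)\big)\xrightarrow{\ \Par\ }\C(\Par A,\Par B),
\]
where $\mu(x,y,f)=i_y\,f\,p_x$. In particular, a span $X\xleftarrow{r_0}W\xrightarrow{r_1}Y$ with decoration $\lambda$ is sent to $\colim_{w\in W}i_{r_1w}\,\lambda_w\,p_{r_0w}$.
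\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:colimits} and Proposition~\ref{prop:absolute}. Both functors on homs are cocontinuous, so by Theorem~\ref{thm:universal} it suffices to compare their restrictions along $\eta$. By Remark~\ref{rem:unpack}(b) we have $\eta(x,y,f)\simeq\kappa(y)\circ\eta(f)\circ\kappa^\dagger(x)$, naturally on $\C_{A,B}$. Hence both restrictions are $\mu$.
\end{proof}

\subsection{Higher vector spaces and the bicategorical case}

Let $k$ be an algebraically closed field. Let $\TwoVect_k$ be the 2-category of finite semisimple $k$-linear categories, with the Deligne product.

\begin{proposition}\label{prop:2vect}
Let $\K$ consist of $\pi$-finite spaces. Each of $\FinVect_k$ and $\TwoVect_k$ admits a parallel section functor on $\Fam_1$, respectively $\Fam_2$, if and only if the orders of all homotopy groups of spaces in $\K$ are invertible in $k$. The functor is then symmetric monoidal.
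\end{proposition}

\begin{proof}
In $\FinVect_k$, limits and colimits over $X\in\K$ are finite sums of invariants, respectively coinvariants, of the fundamental groups. If their orders are invertible, limits over $X$ are exact and so commute with $\K$-colimits. Then $\FinVect_k$ is semiadditive. If the characteristic divides the order of $\pi_j(X,x)$, then colimits over $\Omega^{j-1}X\in\K$ are not exact, so they cannot agree with limits.

The homs of $\TwoVect_k$ are finite powers of $\FinVect_k$, and linear functors between them are exact. So the condition is necessary for $\TwoVect_k$ too. For sufficiency, by Lemma~\ref{lem:sum} it remains to show that $\TwoVect_k$ has $\K$-limits.

Let $F$ be a local system on $X\in\K$. We treat one component of $X$ at a time, with base point $x$. The limit $\A$ of $F$ in $k$-linear categories is abelian, and $p_x:\A\to F(x)$ is exact and faithful. It is also a limit in the locally cocomplete 2-category of finitely cocomplete $k$-linear categories and right exact functors. By Lemma~\ref{lem:sum}, $\id_\A$ is the functor of $\pi_1(X,x)$-coinvariants of $i_xp_x$, and hence a retract of $i_xp_x$. Every epimorphism in $\A$ splits after applying $p_x$, so it splits in $\A$. Every simple object of $\A$ is a summand of $i_x(S)$ for one of the finitely many simple objects $S$ of $F(x)$. Since $p_x$ is exact and faithful, objects have finite length and homs have finite dimension. Thus $\A\in\TwoVect_k$.

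In both cases the tensor product is separately cocontinuous: on the top level it is exact in each variable, and Proposition~\ref{prop:absolute} does the rest. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}[Targets in every dimension]\label{ex:targets}
Let $\mathcal R\in\CAlg(\V^\oplus_n)$. The one-object $\V_n^\oplus$-category $B\mathcal R$ is symmetric monoidal \cite{GH}. Its reflection $\Sigma\mathcal R$ from Proposition~\ref{prop:completion} lies in $\CAlg(\V^\oplus_{n+1})$, and the endomorphisms of its unit form $\mathcal R$. For the class of $\pi$-finite spaces, Theorem~\ref{thm:main} therefore applies to the $n$-category $\Sigma^{n-1}\FinVect_{\mathbb C}$ for every $n$. We have $\Sigma\FinVect_{\mathbb C}\simeq\TwoVect_{\mathbb C}$, because $B\FinVect_{\mathbb C}\to\TwoVect_{\mathbb C}$ is dense.

Other models of higher vector spaces are built by Cauchy completion \cite{GJF}. We do not compare them with this tower, but Cauchy completeness always supplies the required colimits. Indeed, let $\V$ be a $\K$-base. Tensoring with an object and forming colimits are $\V$-functors, so they commute with $\K$-limits in $\V$. Hence, if $\phi$ is a $\K$-colimit of representables in $\PP(\A)$, then $\Hom(\phi,-)$ preserves colimits and tensors. Cauchy completeness of $\A$ means that every such $\phi$ is representable.
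\end{example}

By Theorem~\ref{thm:main}, any classical field theory $\Bord_n\to\Fam_n(\C)$ with $\C\in\CAlg(\V^\oplus_n)$ can be quantized by composing with $\Par$. The basic instance is finite gauge theory and its generalization to $\pi$-finite spaces.

\begin{corollary}\label{cor:tft}
Let $\K$ be the class of $\pi$-finite spaces, $X\in\K$ and $\C\in\CAlg(\V_n^\oplus)$. There is a fully extended unoriented topological field theory $Z_X:\Bord_n\to\C$ whose value on the point is the object of parallel sections of the constant local system $1_\C$ on $X$. For $\C=\Sigma^{n-1}\FinVect_{\mathbb C}$, its value on a closed $n$-manifold $M$ is
\[
\sum_{[f]\in\pi_0\Map(M,X)}\ \prod_{j\ge1}\big|\pi_j(\Map(M,X),f)\big|^{(-1)^j}.
\]
\end{corollary}

\begin{proof}
Calaque, Haugseng and Scheimbauer \cite[Chapter 4]{CHS} construct a symmetric monoidal functor from $\Bord_n$ to iterated cospans of spaces, which records the homotopy types of a bordism and its faces. These are finite complexes. Applying $\Map(-,X)$ gives a symmetric monoidal functor $\Bord_n\to\Fam_n(\star)$ for the cartesian product of spans, which is the structure of Corollary~\ref{cor:monoidal}. Compose with $(1_\C)_!$ and $\Par$.

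For $\C=\Sigma^{n-1}\FinVect_{\mathbb C}$, the composite $\Par\circ(1_\C)_!$ restricts on $(n-1)$-fold endomorphisms of the unit to the cocontinuous functor $\Span(\K)\to\FinVect_{\mathbb C}$ with $\star\mapsto\mathbb C$. This functor sends $\star\leftarrow Z\to\star$ to the homotopy cardinality of $Z$ \cite{Har,CSY}.
\end{proof}

Finally, let $\K$ be the class of essentially finite groupoids and $\TwoVect=\TwoVect_{\mathbb C}$. By Remark~\ref{rem:unpack}, the cells of $\Fam_2(\TwoVect)$ are 2-vector bundles, spans with intertwiners, and spans of spans with higher intertwiners. They are composed by homotopy pullback and tensored by the external product. So the homotopy bicategory of $\Fam_2(\TwoVect)$ is the bicategory $\TVBG$ of \cite[Section 4.1]{SW}.

\begin{proposition}\label{prop:compare}
The functor of Theorem~\ref{thm:main} for $\Fam_2(\TwoVect)$ induces the symmetric monoidal 2-functor \eqref{eq:SW} of Schweigert and Woike.
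\end{proposition}

\begin{proof}
Their functor restricts to the identity over the point. By uniqueness it suffices to show that it is cocontinuous, and by Proposition~\ref{prop:absolute} this can be checked on homs. A functor between semiadditive categories preserves $\K$-colimits if and only if it preserves $\K$-limits \cite[\S3.2]{CSY}, so we check limits.

Their functor sends a span $\Gamma_0\xleftarrow{r_0}\Lambda\xrightarrow{r_1}\Gamma_1$ with intertwiner $\lambda$ to the functor
\[
s\longmapsto\Big(y\mapsto\lim_{(w,g)\in r_1^{-1}[y]}g.\lambda_w\,s(r_0w)\Big),
\]
where $r_1^{-1}[y]$ is the homotopy fiber. It sends the 2-morphism $\kappa^\dagger(\Lambda'\to\Lambda)$ to the restriction map between these limits. By Lemma~\ref{lem:colimits}, every $\K$-limit cone in a hom category is of the form $\kappa^\dagger(\Lambda_x\to\Lambda)$, with $\Lambda$ the total space of a family $(\Lambda_x)$. The homotopy fiber of $\Lambda$ over $y$ is the total space of the homotopy fibers of the $\Lambda_x$. The limit over it is therefore the limit over $x$ of the limits over those fibers, as required.
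\end{proof}

\end{document}
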